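\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{situation}[subsection]{Situation}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bZ}{\mathbf{Z}}
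\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Comod}{\mathrm{Comod}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{An abstract Haboush theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define reductivity for a monoidal abelian category with a fibre functor,
with no commutativity constraint. The main theorem says that a reductive
category is adequate in the sense of Alper and de Jong exactly when taking
invariants is exact up to torsion. In positive characteristic it is therefore
always adequate. This answers their question about an abstract form of
Haboush's theorem. We also prove, in every characteristic, that reductivity
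implies finite generation of invariants for noncommutative prime algebras
which are finite over a normal centre. The results apply to all Hopf algebras
with a nonzero integral and to quantum groups at roots of unity. For
Noetherian stacks with the resolution property, reductivity is equivalent to
adequacy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section-introduction}

\noindent
Finite generation of the invariants of a reductive group rests on two
theorems. Nagata \cite{Nag} deduced it from geometric reductivity, and Haboush
\cite{Hab} used Steinberg modules to prove geometric reductivity. Seshadri
\cite{Ses} carried both steps over to group schemes over a base.

\medskip\noindent
Nagata's half has since been extended to Hopf algebras \cite{BF}, \cite{KT} and
to algebraic stacks \cite{Alp}. Alper and de Jong \cite{AdJ} unified these
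extensions. They work with an abelian monoidal category $\cC$ with unit $\cO$,
a faithful exact monoidal functor $F : \cC \to \Mod_A$, and the functor of
invariants $\Gamma = \Mor_\cC(\cO, -)$. No braiding is assumed. The category is
\emph{adequate} if invariants lift, after being raised to a power, along
surjections of ring objects whose underlying rings are commutative. They show
that adequacy implies finite generation. They note that a usable criterion
for adequacy is missing, and they ask for a categorical notion of reductivity
and for an abstract version of Haboush's theorem.

\medskip\noindent
Outside the symmetric and the semisimple cases, the general criteria known to
us concern finite dimensional Hopf algebras. Skryabin \cite{Skr} proved that a
commutative algebra in characteristic $p$ is integral over its invariants
under such a Hopf algebra. This fails in characteristic zero, by an example of
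Zhu \cite{Zhu}. Etingof \cite{Eti} proved integrality over the central
invariants for prime algebras finite over a normal centre, and Eryashkin
obtained further results on PI algebras; see the survey \cite{Skr2}.

\medskip\noindent
We call $\cC$ \emph{reductive} if, roughly, every surjection $\cG \to \cO$
splits after tensoring with some faithful dualizable object $\cL$. The precise
condition is axiom (R) of Definition \ref{definition-axioms}. It is a linear
condition which does not mention ring objects. For a reductive group $\cL$ is
a Steinberg module, and for a finite dimensional Hopf algebra it is the
regular module. We prove the following about a reductive category.
\begin{enumerate}
\item It is adequate if and only if $\Gamma$ is exact up to $\bZ$-torsion on
locally finite objects (Theorem \ref{theorem-main}). In particular it is
adequate in positive characteristic.
\item Suppose there are enough dualizable objects. Then in any characteristic,
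a prime algebra finite over a normal, finitely generated centre has finitely
generated invariants, and its finite modules have finite modules of invariants
(Theorem \ref{theorem-noncommutative}). The centre need not be a subobject,
and $\cC$ need not be adequate.
\end{enumerate}
For affine group schemes over a field, and for Noetherian stacks with the
resolution property, reductivity is also necessary for adequacy
(Theorem \ref{theorem-stacks}). The last section applies (1) and (2) to Hopf
algebras, where they extend the finite generation theorems of Skryabin and
Etingof to infinite dimensional Hopf algebras.

\medskip\noindent
Splitting by tensoring is Haboush's idea. For symmetric categories it appears
in the self-splitting categories of Coulembier \cite{Cou1} and the splitting
objects of Benson, Etingof and Ostrik \cite{BEO}. Coulembier \cite{Cou3} used
it to prove that the higher Verlinde categories are geometrically reductive.
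In \cite{Hab} and \cite{Cou3} the invariant is then obtained as a determinant.
Without a symmetry there are no exterior powers, and this step is not
available. Our substitute is a Cayley--Hamilton theorem for monoidal
categories, Theorem \ref{theorem-cayley-hamilton}. We show that the \emph{set}
of eigenvalues of an invariant matrix is invariant, with no claim about
multiplicities. In characteristic $p$ the Dickson polynomial of the eigenvalues
depends only on this set, and it replaces the characteristic polynomial. In
mixed characteristic we use Witaszek's theorem on quotients by finite
equivalence relations \cite{Wit}.

\medskip\noindent
Checking reductivity for a particular group still requires Steinberg modules,
so we do not give a new proof of the classical theorem. We do not claim that
reductivity is necessary for adequacy in the absence of a symmetry. We also
leave open whether (2) holds in characteristic $p$ for all algebras finite over
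a finitely generated centre.

\subsection*{Conventions}
Rings are unital and modules are left modules. A geometric point of a
commutative ring is a homomorphism to an algebraically closed field.

\section{Setup}
\label{section-setup}

\noindent
Throughout the paper we work in the following situation. It is
\cite[Situation 2.1]{AdJ} together with the axioms (D) and (N) of that paper.

\begin{situation}
\label{situation-category}
We are given
\begin{enumerate}
\item a map of commutative rings $R \to A$, with $A$ Noetherian,
\item an $R$-linear abelian monoidal category $(\cC, \otimes, \cO)$, and
\item a faithful exact $R$-linear strong monoidal functor $F : \cC \to \Mod_A$.
\end{enumerate}
We put $\Gamma = \Mor_\cC(\cO, -)$. We assume that $\cC$ has all direct sums
and that they are preserved by $\otimes$, $F$ and $\Gamma$.
\end{situation}

\noindent
The functor $F$ reflects exactness, so $\otimes$ is right exact. We regard
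$\Gamma(\cF)$ as a subset of $F(\cF)$. For a subobject $\cF' \subset \cF$ we have
\begin{equation}
\label{equation-sub}
\Gamma(\cF') = \Gamma(\cF) \cap F(\cF').
\end{equation}
The subring $\Gamma(\cO) \subset A$ acts on every object.

\medskip\noindent
We keep the terminology of \cite{AdJ}. An object $\cF$ has \emph{finite type}
if $F(\cF)$ is a finite $A$-module. It is \emph{locally finite} if it is the
union of its finite type subobjects. Locally finite objects are stable under
subobjects, quotients, direct sums and tensor products, see
\cite[Lemmas 11.4 and 11.5]{AdJ}. If $\cA$ is a ring object, then $F(\cA)$ is
an $A$-algebra, and $\cA$ is \emph{weakly commutative} if $F(\cA)$ is
commutative. We write $\cA[y] = \bigoplus \cA y^n$ for the polynomial ring
object; its invariants are $\Gamma(\cA)[y]$.

\begin{definition}
\label{definition-dualizable}
An object $\cL$ is \emph{dualizable} if it has a left dual $\cL^*$ and a right
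dual ${}^*\cL$. Then $F(\cL)$ is a finite projective $A$-module. We call $\cL$
\emph{faithful} if this module has positive rank everywhere.
\end{definition}

\noindent
Tensor products of dualizable objects are dualizable. By
\cite[Proposition 2.10.8]{EGNO} there are natural bijections
\begin{equation}
\label{equation-duals}
\begin{aligned}
\Mor(\cF \otimes \cL, \cG) &= \Mor(\cF, \cG \otimes \cL^*), \\
\Mor(\cF \otimes {}^*\cL, \cG) &= \Mor(\cF, \cG \otimes \cL), \\
\Mor(\cL \otimes \cF, \cG) &= \Mor(\cF, {}^*\cL \otimes \cG).
\end{aligned}
\end{equation}
In particular, for a ring object $\cA$ we have
\begin{equation}
\label{equation-end}
\End_\cA(\cA \otimes \cL) = \Mor(\cL, \cA \otimes \cL)
= \Gamma(\cA \otimes \cL \otimes \cL^*).
\end{equation}
An element of $\Gamma(\cA)$ which is central in $F(\cA)$ acts as an
endomorphism of every $\cA$-module.

\section{Axioms}
\label{section-axioms}

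\noindent
Of the five axioms below, the first two are taken from \cite{AdJ}.

\begin{definition}
\label{definition-axioms}
In Situation \ref{situation-category} we consider the following axioms.
\begin{enumerate}
\item[(A)] If $\cA \to \cA'$ is a surjection of weakly commutative ring objects
and $\cA$ is locally finite, then every element of $\Gamma(\cA')$ has a positive
power in the image of $\Gamma(\cA)$.
\item[(C)] There are natural isomorphisms
$\cF \otimes \cG \to \cG \otimes \cF$ which $F$ sends to the usual flip.
\item[(T)] If $\cG \to \cO$ is a surjection and $\cG$ has finite type, then the
image of $\Gamma(\cG) \to \Gamma(\cO)$ contains $n \cdot 1$ for some integer
$n > 0$.
\item[(R)] If $\cG \to \cO$ is a surjection and $\cG$ has finite type, then the
unit ideal of $\Gamma(\cO)$ is generated by elements $r$ with the following
property: for some faithful dualizable $\cL$, the map $r : \cL \to \cL$ factors
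through $\cG \otimes \cL \to \cL$.
\item[(P)] Every object of finite type is a quotient of a dualizable object.
\end{enumerate}
We call $\cC$ \emph{adequate} if (A) holds and \emph{reductive} if (R) holds.
\end{definition}

\noindent
If $A$ is a field, then (R) asks that $\cG \otimes \cL \to \cL$ split for some
nonzero dualizable $\cL$. The elements $r$ are there so that $\cL$ may depend
on the residue characteristic. Axiom (T) is automatic if $A$ is killed by a
positive integer.

\section{Lifting invariants}
\label{section-lifting}

\begin{lemma}
\label{lemma-lift}
Let $\cF \to \cF'$ be a surjection with $\cF$ locally finite, and let
$f \in \Gamma(\cF')$.
\begin{enumerate}
\item If (T) holds, then $nf$ lifts to $\Gamma(\cF)$ for some $n > 0$.
\item If (R) holds, then the unit ideal of $\Gamma(\cO)$ is generated by
elements $r$ such that, for some faithful dualizable $\cL$, the map
$rf \otimes 1 : \cL \to \cF' \otimes \cL$ lifts to $\cF \otimes \cL$.
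\end{enumerate}
\end{lemma}

\begin{proof}
The fibre product $\cF \times_{\cF'} \cO \subset \cF \oplus \cO$ is locally
finite and surjects onto $\cO$. Some finite type subobject $\cG$ of it still
surjects onto $\cO$. Apply the axioms to $\cG$.
\end{proof}

\noindent
The next lemma explains Zhu's example. For symmetric tensor categories over a
field compare \cite[Lemma 3.1.4]{Cou2}.

\begin{lemma}
\label{lemma-necessary}
Axiom (A) implies axiom (T).
\end{lemma}

\begin{proof}
Let $\pi : \cG \to \cO$ be a surjection with $\cG$ of finite type. Make
$\cO \oplus \cG$ a weakly commutative ring object in which $\cG$ is an ideal
of square zero. For $n \geq 0$ let $\cB_n \subset \cO \oplus \cG$ be the kernel
of $(a, g) \mapsto na - \pi(g)$. The formula
$(a, g)(a', g') = (aa', ag' + a'g)$ shows that $\cB = \bigoplus \cB_n y^n$ is a
subring of $(\cO \oplus \cG)[y]$. It is locally finite, and the first projection
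is a surjection of ring objects $\cB \to \cO[y]$. By (A) some $y^n$ with $n > 0$
lifts to $\Gamma(\cB)$. The degree $n$ part of a lift is $(1, g)y^n$ with
$g \in \Gamma(\cG)$ and $\pi(g) = n$.
\end{proof}

\begin{lemma}
\label{lemma-trace}
Axioms (C) and (R) together imply axiom (T).
\end{lemma}

\begin{proof}
Let $\cG$, $r$ and $\cL \to \cG \otimes \cL$ be as in (R). Axiom (C) provides a
trace map $\cL \otimes \cL^* \to \cO$. The composite
$$
\cO \longrightarrow \cL \otimes \cL^* \longrightarrow
\cG \otimes \cL \otimes \cL^* \longrightarrow \cG
$$
maps to $re \in \Gamma(\cO)$, where $e \in \Gamma(\cO)$ is the trace of the
identity of $F(\cL)$. If the rank of $F(\cL)$ is at most $d$, then
$(e - 1) \cdots (e - d) = 0$, so $e$ divides $d!$ in $\Gamma(\cO)$. Thus $d!\,r$
is in the image of $\Gamma(\cG)$. This image is an ideal, and finitely many such
$r$ generate the unit ideal.
\end{proof}

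\section{Eigenvalues}
\label{section-eigenvalues}

\noindent
In this section $\cB$ is a weakly commutative ring object and $\cL$ is
dualizable. We put $B = F(\cB)$, $L = F(\cL)$, $\cE = \cL \otimes \cL^*$ and
$$
M = F(\cB \otimes \cE) = \End_B(B \otimes_A L).
$$
This is a finite projective $B$-module. For a comodule algebra over a Hopf
algebra, the maps $s$ and $t$ below play the roles of the coaction and of
$b \mapsto b \otimes 1$.

\begin{lemma}
\label{lemma-relations}
There are a commutative ring $K$ and ring maps $s, t : B \to K$ with the
following properties.
\begin{enumerate}
\item $\Gamma(\cB) = \{b \in B \mid s(b) = t(b)\}$.
\item Let $v_1, \ldots, v_m \in \Gamma(\cB \otimes \cE)$ and
$k_1, \ldots, k_m \in K$. Then $\sum k_j \otimes v_j$ is zero in
$K \otimes_{s, B} M$ if and only if it is zero in $K \otimes_{t, B} M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC' \subset \cC$ be the full subcategory of quotients of direct sums of
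tensor words in $\cO$, $\cB$, $\cL$, $\cL^*$, ${}^*\cL$. It is closed under
colimits and tensor products and has a set of generators. Each object has only
a set of quotients, because $F$ is faithful and exact. As $F$ preserves
colimits, the special adjoint functor theorem gives a right adjoint
$G : \Mod_A \to \cC'$. Let $\eta$ be the unit and $\epsilon$ the counit. Two
morphisms into $G(N)$ are equal if they agree after applying $F$ and composing
with $\epsilon$; the identities below are checked in this way. The counit
restricts to a bijection $\Gamma(G(N)) \to N$, whose inverse we call $t_N$.

\medskip\noindent
The object $G(B)$ is a ring object, with unit $t_B(1)$ and with multiplication
adjoint to $h \otimes h' \mapsto \epsilon(h)\epsilon(h')$. In the same way
$G(N)$ is a $G(B)$-module for each $B$-module $N$, and $\eta : \cB \to G(B)$ is
a ring map. Put $H = F(G(B))$, a possibly noncommutative ring. We have ring maps
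$$
s = F(\eta) : B \longrightarrow H, \qquad t = t_B : B \longrightarrow H,
$$
and $\epsilon s = \epsilon t = \mathrm{id}$. For $b \in B$, left and right
multiplication by $t(b)$ are endomorphisms of $G(B)$. They are adjoint to
$h \mapsto b\,\epsilon(h)$ and $h \mapsto \epsilon(h)\,b$, so they are equal.
Hence $t(B)$ is central in $H$, and the subring $K$ generated by $s(B)$ and
$t(B)$ is commutative.

\medskip\noindent
Since $\epsilon s(b) = b$, we have $s(b) = t(b)$ if and only if
$s(b) \in \Gamma(G(B))$. As $\eta$ is injective, (\ref{equation-sub}) shows
that this happens if and only if $b \in \Gamma(\cB)$. This proves (1).

\medskip\noindent
Let $\theta : G(B) \otimes \cE \to G(M)$ be adjoint to $\epsilon \otimes 1$. It
is a map of $G(B)$-modules. It is an isomorphism, because for $\cF$ in $\cC'$ it
induces the bijection
\begin{align*}
\Mor(\cF, G(B) \otimes \cE)
&= \Mor(\cF \otimes \cL \otimes {}^*\cL, G(B)) \\
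&= \Hom_A(F(\cF) \otimes_A L \otimes_A L^\vee, B)
= \Hom_A(F(\cF), M)
\end{align*}
given by (\ref{equation-duals}). Next, for a $B$-module $N$ there is a natural
$H$-linear map
$$
H \otimes_{t, B} N \longrightarrow F(G(N)), \qquad
h \otimes n \longmapsto h\, t_N(n).
$$
It is bijective for $N = B$, and hence for the finite projective module $M$.
Together these give an isomorphism of left $H$-modules
$$
H \otimes_{s, B} M = F(G(B) \otimes \cE) \cong F(G(M)) \cong H \otimes_{t, B} M.
$$
If $v \in \Gamma(\cB \otimes \cE)$, then $\theta((\eta \otimes 1)v)$ is an element
of $\Gamma(G(M))$ which $\epsilon$ sends to $v$, so it equals $t_M(v)$. Thus the
isomorphism sends $1 \otimes v$ to $1 \otimes v$. This proves (2) with $H$ in
place of $K$. Since $M$ is flat, $K \otimes_B M$ injects into $H \otimes_B M$
for both $s$ and $t$, and (2) follows.
\end{proof}

\begin{definition}
\label{definition-same-roots}
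Two monic polynomials $\chi, \chi'$ of degree $d$ over a commutative ring
\emph{have the same roots} if at every geometric point their sets of roots
agree. Multiplicities are ignored.
\end{definition}

\noindent
Equivalently, the remainders of $\chi^d$ modulo $\chi'$ and of $(\chi')^d$ modulo
$\chi$ have nilpotent coefficients. So this is a closed condition, and it can
be tested in any subring containing the coefficients. We will also use the
following observation. If a monic polynomial $\psi$ vanishes on the roots of
$\chi$ at every geometric point, then the coefficients of $\chi$ are integral
over the ring generated by those of $\psi$. Indeed, $\psi(\lambda)$ is nilpotent
for each root $\lambda$ of $\chi$ in a splitting algebra.

\begin{lemma}
\label{lemma-eigenvalues}
Let $\varphi \in \End_\cB(\cB \otimes \cL)$. There is a monic $\chi \in B[x]$
such that
\begin{enumerate}
\item $\chi(\varphi) = 0$,
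\item at each geometric point of $B$ the roots of $\chi$ are $0$ and the
eigenvalues of $\varphi$, and
\item $s(\chi)$ and $t(\chi)$ have the same roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L'$ of everywhere positive rank such that $L \oplus L'$ is finite free.
Let $\chi$ be the characteristic polynomial of $\varphi \oplus 0$ on
$B \otimes_A (L \oplus L')$. Then (1) and (2) hold. Let $\varphi_s$ and
$\varphi_t$ be the base changes of $\varphi$ along $s$ and $t$. By
(\ref{equation-end}) all powers of $\varphi$ lie in $\Gamma(\cB \otimes \cE)$.
So by Lemma \ref{lemma-relations} a polynomial over $K$ kills $\varphi_s$ if
and only if it kills $\varphi_t$. Hence $t(\chi)$ kills $\varphi_s$ and
$s(\chi)$ kills $\varphi_t$. Now (3) follows from (2).
\end{proof}

\section{Preliminary results}
\label{section-preliminary}

\noindent
This section is commutative algebra. Its purpose is to turn an invariant set of
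roots into an invariant polynomial.

\begin{situation}
\label{situation-roots}
We are given maps of commutative rings $s, t : B \to K$ with equalizer $D$, and
a monic $\chi \in B[x]$ of degree $d$ such that $s(\chi)$ and $t(\chi)$ have the
same roots.
\end{situation}

\begin{lemma}
\label{lemma-dickson}
In Situation \ref{situation-roots}, assume that $pB = 0$ for a prime $p$. Then
$\chi$ divides a monic polynomial with coefficients in $D$.
\end{lemma}

\begin{proof}
Write formally $\chi = \prod (x - \lambda_i)$ and consider the polynomial of
Dickson \cite{Dic},
$$
\Delta = \prod\nolimits_{a \in \bF_p^d}
\big(x - a_1\lambda_1 - \ldots - a_d\lambda_d\big).
$$
It is symmetric in the $\lambda_i$, so it defines a monic element of $B[x]$
divisible by $\chi$. At a geometric point, let $V$ be the $\bF_p$-span of the
roots of $\chi$. There
$$
\Delta = \prod\nolimits_{v \in V} (x - v)^{p^{d - \dim V}},
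$$
which depends only on $d$ and the set of roots. Hence $s(\Delta) - t(\Delta)$
has nilpotent coefficients, and $\Delta^{p^e} \in D[x]$ for large $e$.
\end{proof}

\noindent
The rest of this section is not needed when the base is an $\bF_p$-algebra.

\begin{lemma}
\label{lemma-derivation}
Let $\Lambda$ be a finitely generated $\bZ$-algebra, and let $\Lambda_0$ be a
subring such that $\Lambda \otimes \bQ$ is integral over $\Lambda_0 \otimes \bQ$.
Let $\partial : \Lambda \to N$ be a derivation into a finite $\Lambda$-module
with $\partial(\Lambda_0) = 0$. Then $\Lambda$ is finite over $\ker(\partial)$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the support of $N$, the case $N = 0$ being
trivial. Let $N' \subset N$ be a submodule, and suppose that $\Lambda$ is finite
over the kernel $\Lambda'$ of $\Lambda \to N/N'$. By the Artin--Tate lemma
$\Lambda'$ is finitely generated, and it remains to treat
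$\partial : \Lambda' \to N'$. We apply this repeatedly to a prime filtration of
$N$. Each factor stays torsion free over a prime quotient of $\Lambda'$, of the
same dimension. So we may assume that $N$ is a torsion free
$\Lambda/\mathfrak p$-module for a prime $\mathfrak p$.

\medskip\noindent
If $\Lambda/\mathfrak p$ has characteristic $p > 0$, then $\partial$ kills all
$p$th powers and we are done. Suppose it has characteristic zero. The
restriction of $\partial$ to $\mathfrak p$ is $\Lambda$-linear and kills
$\mathfrak p^2$. We get a derivation
$$
\bar\partial : \Lambda/\mathfrak p \longrightarrow N/\partial(\mathfrak p).
$$
Each $a \in \Lambda/\mathfrak p$ is a root of a polynomial $q$ over $\Lambda_0$
with $q'(a) \neq 0$, and then $q'(a)\bar\partial(a) = 0$. So $\bar\partial$
takes values in the torsion submodule, whose support has smaller dimension. By
induction $\Lambda/\mathfrak p$ is finite over $\ker(\bar\partial)$. Every
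element of $\ker(\bar\partial)$ lifts to $\ker(\partial)$, as we may correct a
lift by an element of $\mathfrak p$. Thus for $a \in \Lambda$ there is a monic
polynomial $q$ over $\ker(\partial)$ with $q(a) \in \mathfrak p$. Then
$q(a)^2 \in \ker(\partial)$, so $a$ is integral over $\ker(\partial)$.
\end{proof}

\noindent
A closed subscheme of $X \times X$ is a \emph{finite set theoretic equivalence
relation} if it is an equivalence relation on geometric points and its two
projections are finite. A \emph{geometric quotient} in the sense of \cite{Kol}
is, in particular, a finite surjection $X \to Y$ onto an algebraic space which
equalizes the two projections. It exists if $X$ is finite over a Noetherian
scheme over which the relation is defined \cite[Lemma 17]{Kol}.

\begin{theorem}[Witaszek]
\label{theorem-witaszek}
Let $X$ be a separated scheme of finite type over $\bZ$ with a finite set
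theoretic equivalence relation $E$. If the geometric quotient $X_\bQ/E_\bQ$
exists and is separated and of finite type over $\bQ$, then the geometric
quotient $X/E$ exists as a separated algebraic space of finite type over $\bZ$.
\end{theorem}

\begin{proof}
This is \cite[Theorem 1.4]{Wit} for the base $\Spec(\bZ)$.
\end{proof}

\begin{proposition}
\label{proposition-mixed}
In Situation \ref{situation-roots}, assume that the images of the coefficients
of $\chi$ in $B \otimes \bQ$ are integral over $D \otimes \bQ$. Then the
coefficients of $\chi$ are integral over $D$.
\end{proposition}

\begin{proof}
Choose a finitely generated subring $\Lambda_0 \subset D$ such that the
coefficients are integral over $\Lambda_0 \otimes \bQ$. We may replace $B$ by
the subring generated by $\Lambda_0$ and the coefficients, and then $K$ by the
subring generated by $s(B)$ and $t(B)$. Now $B \otimes \bQ$ is finite over
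$\Lambda_0 \otimes \bQ$. By the observation after
Definition \ref{definition-same-roots}, the ring $K$ is finite over $s(B)$.

\medskip\noindent
Let $X = \Spec(B_{red})$. Let $E \subset X \times_{\Spec(\Lambda_0)} X$ be the
reduced closed subscheme on which the two pullbacks of $\chi$ have the same
roots. It is an equivalence relation on geometric points, and its projections
are finite by the same observation. As $X_\bQ$ is finite over
$\Lambda_0 \otimes \bQ$, the quotient $X_\bQ/E_\bQ$ exists, and it is finite over
$\Lambda_0 \otimes \bQ$. Theorem \ref{theorem-witaszek} gives a finite surjection
$X \to Y$ equalizing the projections of $E$. By Chevalley's theorem
\cite[Tag 07VT]{Stacks} the space $Y$ is affine. So $B_{red}$ is finite over a
subring on which the two pullbacks to $E$ agree.

\medskip\noindent
Let $\mathfrak n$ be the nilradical of $K$. For $i \geq 1$ consider the subring
$$
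D_i = \{b \in B \mid s(b) - t(b) \in \mathfrak n^i\}.
$$
The pair $(s, t)$ maps $\Spec(K/\mathfrak n)$ into $E$, so $B$ is finite over
$D_1$. Suppose that $B$ is finite over $D_i$. Then $D_i$ is finitely generated,
and
$$
s - t : D_i \longrightarrow \mathfrak n^i/\mathfrak n^{i + 1}
$$
is a derivation into a finite $D_i$-module. It vanishes on $\Lambda_0$ and its
kernel is $D_{i + 1}$. By Lemma \ref{lemma-derivation} the ring $B$ is finite
over $D_{i + 1}$. Finally $\mathfrak n^i = 0$ for large $i$, since $K$ is
Noetherian.
\end{proof}

\section{The main result}
\label{section-main}

\noindent
We first prove the Cayley--Hamilton theorem. It does not use reductivity.

\begin{theorem}
\label{theorem-cayley-hamilton}
In Situation \ref{situation-category} assume that
\begin{enumerate}
\item axiom (T) holds,
\item $\cB$ is a locally finite, weakly commutative ring object, and
\item $\cL$ is dualizable.
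\end{enumerate}
Then every $\varphi \in \End_\cB(\cB \otimes \cL)$ satisfies a monic polynomial
with coefficients in $\Gamma(\cB)$.
\end{theorem}

\begin{proof}
Take $s, t$ from Lemma \ref{lemma-relations} and $\chi$, of degree $d$, from
Lemma \ref{lemma-eigenvalues}. We are in Situation \ref{situation-roots} with
$D = \Gamma(\cB)$, and $\chi(\varphi) = 0$. If $A$ is an $\bF_p$-algebra, then
Lemma \ref{lemma-dickson} completes the proof.

\medskip\noindent
In general, consider the morphism
$$
\cB^{\oplus d} \longrightarrow \cB \otimes \cL \otimes \cL^*, \qquad
(b_0, \ldots, b_{d - 1}) \longmapsto \sum b_j \varphi^j.
$$
Since $\chi(\varphi) = 0$, formula (\ref{equation-sub}) shows that $\varphi^d$ is
an invariant of its image. By Lemma \ref{lemma-lift} there are $n > 0$ and
$g_j \in D$ with $n\varphi^d = \sum_{j < d} g_j \varphi^j$. The monic polynomial
$$
x\Big(x^d - \sum\nolimits_{j < d} \frac{g_j}{n}\, x^j\Big)
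$$
over $D \otimes \bQ$ therefore vanishes on the roots of $\chi$ at every geometric
point of $B \otimes \bQ$. So the coefficients of $\chi$ are integral over
$D \otimes \bQ$. By Proposition \ref{proposition-mixed} they are integral over
$D$, and hence so is $\varphi$.
\end{proof}

\begin{theorem}
\label{theorem-main}
In Situation \ref{situation-category} assume that $\cC$ is reductive. Then $\cC$
is adequate if and only if axiom (T) holds. In particular $\cC$ is adequate in
each of the following cases:
\begin{enumerate}
\item $A$ is killed by a positive integer, or
\item axiom (C) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemmas \ref{lemma-necessary} and \ref{lemma-trace}, we have to show
that (R) and (T) imply (A). Let $\cA \to \cA'$ be as in (A) and let
$f \in \Gamma(\cA')$. Map $\cO[y]$ to $\cA'[y]$ by $y \mapsto fy$, and put
$$
\cB = \cA[y] \times_{\cA'[y]} \cO[y] = \bigoplus\nolimits_{n \geq 0} \cB_n.
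$$
This is a graded, locally finite, weakly commutative ring object, and the
projection $\rho : \cB \to \cO[y]$ is surjective. We have
$\rho(\Gamma(\cB_n)) = I_n y^n$, where
$$
I_n = \{a \in \Gamma(\cO) \mid af^n \text{ lifts to } \Gamma(\cA)\}.
$$
These are ideals with $I_n I_m \subset I_{n + m}$. We must find $n > 0$ with
$1 \in I_n$.

\medskip\noindent
Apply Lemma \ref{lemma-lift}(2) to the surjection $\cB_1 \to \cO y$ and the
invariant $y$. Let $r$ and $\cL \to \cB_1 \otimes \cL$ be as given there. This
map extends to an endomorphism $\varphi$ of $\cB \otimes \cL$, homogeneous of
degree one, whose base change along $\rho$ is multiplication by $ry$. By
Theorem \ref{theorem-cayley-hamilton} we have
$$
\varphi^m + g_1 \varphi^{m - 1} + \ldots + g_m = 0
$$
with $g_i \in \Gamma(\cB)$. Keeping the part of degree $m$, we may assume
$g_i \in \Gamma(\cB_i)$. Apply $\rho$. Since $\cL$ is faithful we obtain
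$$
r^m + a_1 r^{m - 1} + \ldots + a_m = 0, \qquad a_i \in I_i.
$$
Thus $r$ lies in the radical of $\sum_{i > 0} I_i$. The elements $r$ generate
the unit ideal, so $1 = c_1 + \ldots + c_l$ for some $l$ and some $c_i \in I_i$.
For $n = l!$ the elements $c_i^{n/i}$ lie in $I_n$ and generate the unit ideal.
\end{proof}

\begin{corollary}
\label{corollary-finite-type}
In Situation \ref{situation-category} assume that
\begin{enumerate}
\item $R$ is Noetherian and $A$ is a finitely generated $R$-algebra,
\item axioms (R) and (T) hold, and
\item $\cA$ is a locally finite, weakly commutative ring object with $F(\cA)$
finitely generated over $A$.
\end{enumerate}
Then $\Gamma(\cA)$ is a finitely generated $R$-algebra. If $\cM$ is an
$\cA$-module with $F(\cM)$ finite over $F(\cA)$, then $\Gamma(\cM)$ is finite
over $\Gamma(\cA)$.
\end{corollary}

\begin{proof}
With (A) in place of (2) this is \cite[Theorem 13.5]{AdJ}. Now apply
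Theorem \ref{theorem-main}.
\end{proof}

\begin{remark}
\label{remark-char-zero}
Suppose that $A$ is a $\bQ$-algebra. By Lemmas \ref{lemma-lift} and
\ref{lemma-necessary}, adequacy is then equivalent to exactness of $\Gamma$ on
locally finite objects. So a category such as that of a complex quantum group at
a root of unity, for which $\Gamma$ is not exact, is never adequate. The next
section proves finite generation in such cases as well.
\end{remark}

\section{Noncommutative ring objects}
\label{section-noncommutative}

\begin{situation}
\label{situation-prime}
In Situation \ref{situation-category} we assume that
\begin{enumerate}
\item $R$ is a field or a finitely generated $\bZ$-algebra,
\item axioms (R) and (P) hold,
\item $\cA$ is a locally finite ring object such that $S = F(\cA)$ is a prime
ring, finite over its centre $Z$, and
\item $Z$ is a normal, finitely generated $R$-algebra.
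\end{enumerate}
We put $D = Z \cap \Gamma(\cA)$. An $\cA$-module $\cM$ is \emph{coherent} if it
is locally finite and $F(\cM)$ is finite over $S$.
\end{situation}

\noindent
These hypotheses pass from $\cA$ to $\cA[y_1, \ldots, y_l]$, with $D$ replaced by
$D[y_1, \ldots, y_l]$. Submodules and quotients of coherent modules are
coherent. We record two more facts.
\begin{enumerate}
\item[(a)] By (P), a coherent module $\cM$ receives a morphism $\cW \to \cM$
from a dualizable object whose image generates $F(\cM)$ over $Z$.
\item[(b)] If $\beta : \cF \otimes \cW \to \cG$ is a morphism with $\cW$
dualizable, then the set of $a \in F(\cF)$ with $\beta(a \otimes F(\cW)) = 0$
comes from a subobject of $\cF$. That subobject is the kernel of
$\cF \to \cG \otimes \cW^*$.
\end{enumerate}

\medskip\noindent
For finite dimensional Hopf algebras, the invariance of minimal polynomials is
the key point of \cite{Eti}. The following proof needs no such finiteness.

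\begin{lemma}
\label{lemma-minimal-polynomial}
In Situation \ref{situation-prime} let $\cL$ be dualizable and let
$\varphi \in \End_\cA(\cA \otimes \cL)$. The minimal polynomial of $\varphi$
over the fraction field $Q$ of $Z$ has coefficients in $D$.
\end{lemma}

\begin{proof}
The ring $\End_S(S \otimes_A F(\cL))$ is a finite torsion free $Z$-algebra and
$Z$ is normal. So the minimal polynomial is $\sum_{j = 0}^m z_j x^j$ with
$z_j \in Z$ and $z_m = 1$. Put $\cE = \cL \otimes \cL^*$, and let
$v_j \in \Gamma(\cA \otimes \cE)$ correspond to $\varphi^j$ under
(\ref{equation-end}). Then $\sum z_j v_j = 0$, and $v_0, \ldots, v_{m - 1}$ are
linearly independent over $Q$.

\medskip\noindent
Choose $\cW \to \cA$ as in (a). There is a morphism
$$
\cA^{\oplus (m + 1)} \otimes \cW \longrightarrow \cA \otimes \cE, \qquad
(a_0, \ldots, a_m) \otimes w \longmapsto \sum a_j w v_j.
$$
By (b), and because $Z$ is central, there is a subobject
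$\mathcal J \subset \cA^{\oplus (m + 1)}$ with
$$
F(\mathcal J) = \Big\{(a_j) \ \Big|\ \sum a_j w v_j = 0
\text{ for all } w \in S\Big\}.
$$
The algebra $S_Q = S \otimes_Z Q$ is central simple over $Q$. Hence for
$N = S_Q \otimes_A F(\cE)$ the map
$$
S_Q \otimes_Q N \longrightarrow \Hom_Q(S_Q, N), \qquad
a \otimes v \longmapsto (w \mapsto awv)
$$
is bijective. So $(a_j)$ lies in $F(\mathcal J)$ if and only if
$\sum a_j \otimes v_j = 0$, that is, if and only if $a_j = a_m z_j$ for all $j$.
It follows that the last projection $\mathcal J \to \cA$ is an isomorphism. The
preimage of $1 \in \Gamma(\cA)$ is $(z_0, \ldots, z_m)$, which is therefore
invariant.
\end{proof}

\begin{lemma}
\label{lemma-integral}
In Situation \ref{situation-prime} every endomorphism $f$ of a coherent
$\cA$-module $\cM$ is integral over $D$.
\end{lemma}

\begin{proof}
Choose $u_0 : \cW \to \cM$ as in (a), and let $u : \cA \otimes \cW \to \cM$ be
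the induced surjection. By (\ref{equation-duals}) we may regard $fu_0$ as an
element of $\Gamma({}^*\cW \otimes \cM)$. Apply Lemma \ref{lemma-lift}(2) to this
element and the surjection
${}^*\cW \otimes \cA \otimes \cW \to {}^*\cW \otimes \cM$. For $r$ and $\cL$ as
given there, the lift corresponds to a morphism
$\cW \otimes \cL \to \cA \otimes \cW \otimes \cL$. It extends to an endomorphism
$\varphi$ of the $\cA$-module $\cA \otimes \cW \otimes \cL$ with
$$
(u \otimes 1) \circ \varphi = (rf \otimes 1) \circ (u \otimes 1).
$$
By Lemma \ref{lemma-minimal-polynomial} a monic polynomial over $D$ kills
$\varphi$. It then kills $rf \otimes 1$, and hence $rf$, because $\cL$ is
faithful. The elements $r$ generate the unit ideal of $\Gamma(\cO)$, and
$\Gamma(\cO)$ maps into $D$. So $f$ is integral over $D$.
\end{proof}

\noindent
To deduce finite generation we adapt the induction of \cite{Nag} and \cite{AdJ},
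with endomorphism rings in place of quotient rings. We use the following case of
\cite[Theorem 6.2.1]{Alp}, which is \cite[Theorem 12.5]{AdJ}.

\begin{theorem}
\label{theorem-submersive}
Let $R \to D' \to Z'$ be maps of commutative Noetherian rings. If $Z'$ is
finitely generated over $R$ and $\Spec(Z') \to \Spec(D')$ is universally
submersive, then $D'$ is finitely generated over $R$.
\end{theorem}

\noindent
Call a $D$-module \emph{small} if it is finite over some finitely generated
$R$-subalgebra of $D$. Submodules and extensions of small modules are small.

\begin{lemma}
\label{lemma-critical}
In Situation \ref{situation-prime} let $\cM \neq 0$ be coherent, let
$E = \End_\cA(\cM)$, and let $\bar D$ be the image of $D$ in $E$. Assume that
\begin{enumerate}
\item every nonzero element of $E$ is injective, and
\item $E/cE$ is small for every nonzero $c \in \bar D$.
\end{enumerate}
Then $E$ is small.
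\end{lemma}

\begin{proof}
The ring $E$ is a domain, and it is integral over the central subring $\bar D$
by Lemma \ref{lemma-integral}. Let $\kappa$ be the fraction field of $\bar D$.
Then $E_\kappa = E \otimes_{\bar D} \kappa$ is a division ring. Put
$D' = E \cap \kappa$. A nonzero ideal of $D'$ contains a nonzero $c \in \bar D$,
and $D'/cD'$ is small because it embeds in $E/cE$. Hence $D'$ is Noetherian. Let
$Z' \subset \End_Z(F(\cM))$ be the $Z$-subalgebra generated by $D'$. It is
commutative and finite over $Z$, and by (1) it is torsion free over $D'$.

\medskip\noindent
Let $\mathfrak a = (f_1, \ldots, f_l)$ be an ideal of $D'$. We claim that every
$h \in D' \cap \mathfrak a Z'$ satisfies an equation
\begin{equation}
\label{equation-ideal}
h^m + a_1 h^{m - 1} + \ldots + a_m = 0, \qquad a_i \in \mathfrak a^i.
\end{equation}
Make $\bigoplus_{n \geq 0} \cM \tau^n$ a module over $\cA[y_1, \ldots, y_l]$ by
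letting $y_i$ act as $f_i\tau$. The submodule generated by $\cM\tau^0$ is
coherent, and $F$ sends it to $\bigoplus \mathfrak a^n F(\cM)\tau^n$. Thus
$h\tau$ is an endomorphism of it. By Lemma \ref{lemma-integral} this
endomorphism satisfies a monic equation over $D[y_1, \ldots, y_l]$, say of degree
$m$. Apply the equation to $F(\cM)\tau^0$ and take the coefficient of $\tau^m$.
This gives (\ref{equation-ideal}).

\medskip\noindent
Next we show that $\Spec(Z') \to \Spec(D')$ is universally submersive. By the
valuative criterion \cite[Section 2]{Ryd}, it suffices to extend each map from
$D'$ to a valuation ring $V$ to a map from $Z'$ to a valuation ring dominating
$V$. We may assume that $V$ is a valuation ring of $\kappa$ containing $D'$.
Indeed, by composition of valuations, any valuation ring of a residue field of
$D'$ receiving $D'$ is dominated by a quotient of such a ring.

\medskip\noindent
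Consider the subring $Z'V \subset Z' \otimes_{D'} \kappa$. Suppose that the
maximal ideal $\mathfrak m$ of $V$ generates its unit ideal. Clearing
denominators we get $h = \sum z_i f_i$ with $z_i \in Z'$, with $h, f_i \in D'$,
$h \neq 0$, and $f_i/h \in \mathfrak m$. Dividing (\ref{equation-ideal}) by $h^m$
gives $1 \in \mathfrak m$, which is absurd. So $Z'V$ has a prime over
$\mathfrak m$. As $Z'V$ is flat over $V$, this prime contains a prime over zero.
A valuation ring dominating the local domain defined by these two primes gives
the required extension.

\medskip\noindent
By Theorem \ref{theorem-submersive} the ring $D'$ is finitely generated over
$R$. Being integral over $\bar D$, it is small. It remains to show that $E$ is
finite over $D'$. Let $ZE \subset \End_Z(F(\cM))$ be the $Z$-span of $E$. Then
$ZE \otimes_{D'} \kappa$ is a nonzero finite algebra over the finitely generated
commutative $\kappa$-algebra $Z' \otimes_{D'} \kappa$. By the Nullstellensatz it
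has a nonzero quotient of finite dimension over $\kappa$. The division ring
$E_\kappa$ embeds in this quotient, so it has finite dimension too.

\medskip\noindent
Let $\kappa''$ be the centre of $E_\kappa$ and let $D''$ be the integral closure
of $D'$ in $\kappa''$. It is finite over $D'$ by our assumption on $R$. Choose a
basis $e_i \in E$ of $E_\kappa$ over $\kappa''$. For $e \in E$ the elements $ee_i$
are integral over $D'$, so their reduced traces lie in $D''$. The reduced trace
form is nondegenerate, so $E$ lies in the $D''$-span of the dual basis. Hence
$E$ is finite over $D'$.
\end{proof}

\begin{theorem}
\label{theorem-noncommutative}
In Situation \ref{situation-prime} the ring $D$ is a finitely generated
$R$-algebra, and $\Gamma(\cN)$ is a finite $D$-module for every coherent
$\cA$-module $\cN$. In particular, for every quotient ring object $\cA'$ of
$\cA$, the $R$-algebra $\Gamma(\cA')$ is finitely generated, Noetherian, and
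finite over its centre.
\end{theorem}

\begin{proof}
We show that $\Hom_\cA(\cM, \cN)$ is small for all coherent $\cM$ and $\cN$. This
suffices, since $\Gamma(\cN) = \Hom_\cA(\cA, \cN)$ and $D \subset \Gamma(\cA)$.
Write $\dim \cN$ for the dimension of the support of $F(\cN)$ in $\Spec(Z)$. We
use induction on $e = \dim \cN$, starting with $\cN = 0$.

\medskip\noindent
Call a coherent module of dimension $e$ \emph{critical} if all its proper
quotients have smaller dimension. A nonzero submodule of a critical module has
dimension $e$. By the ascending chain condition every module of dimension $e$
has a critical quotient. Induction on the sum of the lengths at the
$e$-dimensional primes of $Z$ then shows that it has a finite filtration whose
factors are critical or of dimension less than $e$. Since $\Hom$ is left exact,
we may assume that $\cN$ is critical.

\medskip\noindent
By (a) and (b) the annihilator of $F(\cN)$ in $S$ comes from an ideal
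$\cI \subset \cA$. Replacing $\cM$ by $\cM/\cI\cM$, we may assume that
$\dim \cM \leq e$. A module of dimension less than $e$ has no nonzero map to
$\cN$. So after filtering $\cM$ we may assume that $\cM$ is critical as well.

\medskip\noindent
A nonzero map $f : \cM \to \cN$ between critical modules is injective, since its
image has dimension $e$. It gives an exact sequence
$$
0 \longrightarrow \End_\cA(\cM) \xrightarrow{\ f\ } \Hom_\cA(\cM, \cN)
\longrightarrow \Hom_\cA(\cM, \cN/f\cM),
$$
whose last term is small by induction. Taking $\cN = \cM$ here, we see that
$\cM$ satisfies both hypotheses of Lemma \ref{lemma-critical}. So
$\End_\cA(\cM)$ is small. For general critical $\cN$, either
$\Hom_\cA(\cM, \cN)$ is zero or the sequence shows that it is small.
\end{proof}

\section{Quasi-coherent sheaves on algebraic stacks}
\label{section-stacks}

\noindent
We now check that reductivity has the expected meaning in the classical cases.
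The first lemma is the representation theoretic content of the theorems of
Haboush and Seshadri. It is well known, and we recall the proof because we use
it again in the next section. A \emph{lattice} is a representation on a finite
free $\bZ$-module.

\begin{lemma}
\label{lemma-steinberg}
Let $G$ be a split reductive group over $\bZ$ with simply connected derived
group. Let $E \to \bZ$ be a surjection of lattices and let $p$ be a prime. There
are a nonzero lattice $L$ and an integer $r$ prime to $p$ such that
$r : L \to L$ factors through $E \otimes L \to L$.
\end{lemma}

\begin{proof}
Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl module and the induced
module. Let $N$ be the kernel of $E \to \bZ$. Choose a weight $\delta$ with value
$1$ on all simple coroots. Put $\lambda = (p^e - 1)\delta$, with $e$ so large
that $\lambda + \mu$ is dominant for all weights $\mu$ of $N$. By the tensor
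identity and Kempf vanishing \cite[I.4.8, II.8.8]{Jan}, the module
$N \otimes \nabla(\lambda)$ has a filtration with factors
$\nabla(\lambda + \mu)$. Hence
$\Ext^1_G(\Delta(\lambda), N \otimes \nabla(\lambda)) = 0$ by \cite[II.B.4]{Jan}.
So the canonical map $\Delta(\lambda) \to \nabla(\lambda)$ lifts to
$E \otimes \nabla(\lambda)$. The canonical map is bijective modulo $p$, because
the Steinberg module is simple \cite[II.3.18--19]{Jan}. Its cokernel thus has
finite order $r$ prime to $p$, and multiplication by $r$ on
$L = \nabla(\lambda)$ factors through it.
\end{proof}

\noindent
Let $\cX$ be a Noetherian algebraic stack over $R$, and let $\Spec(A) \to \cX$ be
a smooth cover. By \cite[Section 14]{AdJ} the category of quasi-coherent sheaves
on $\cX$ is an instance of Situation \ref{situation-category} satisfying (C). The
\emph{resolution property} for $\cX$ is axiom (P).

\begin{theorem}
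\label{theorem-stacks}
Let $\cC$ be one of the following:
\begin{enumerate}
\item the category of quasi-coherent sheaves on a Noetherian algebraic stack
$\cX$ with the resolution property, or
\item the category of representations of an affine group scheme over a field.
\end{enumerate}
Then $\cC$ is adequate if and only if it is reductive.
\end{theorem}

\begin{proof}
Reductivity implies adequacy by Theorem \ref{theorem-main}. For the converse, in
case (2) let $\cX$ be the classifying stack. Let $\pi : \cG \to \cO$ be a
surjection with $\cG$ of finite type. We may replace $\cG$ by a vector bundle
surjecting onto it, and we may take this bundle of constant rank $m \geq 1$.
Axiom (A) for $\Sym(\cG) \to \cO[y]$ gives $n > 0$ and
$g \in \Gamma(\Sym^n \cG)$ on which $\pi$ takes the value $1$.

\medskip\noindent
Let $V$ be the standard lattice for $\GL_m$. Let $U$ be the affine scheme of
pairs consisting of a linear form on $V$ and an element of $\Sym^n V$ on which
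it takes the value $1$. It is a hypersurface in an affine space whose equation
has constant term $-1$, so it is flat over $\bZ$. The triple $(\cG, \pi, g)$
defines a morphism $\cX \to [U/\GL_m]$, under which the universal form
$V \otimes \cO(U) \to \cO(U)$ pulls back to $\pi$.

\medskip\noindent
The universal form is surjective. So some finitely generated subrepresentation
$E \subset V \otimes \cO(U)$ maps onto $\bZ \cdot 1$, and $E$ is a lattice by
flatness. Apply Lemma \ref{lemma-steinberg} for each prime $p$ and pull back to
$\cX$. We get a vector bundle $\cL_p$ of positive rank and an integer $r_p$
prime to $p$ such that $r_p$ factors through $\cG \otimes \cL_p \to \cL_p$. The
integers $r_p$ generate the unit ideal.
\end{proof}

\section{Reductivity for a Hopf algebra}
\label{section-hopf}

\noindent
Let $H$ be a flat Hopf algebra over a Noetherian ring $A$. Then $\Comod_H$ is an
instance of Situation \ref{situation-category}, see \cite[Section 15]{AdJ}. Its
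ring objects are the comodule algebras, and $\Gamma(M) = M^{\mathrm{co}H}$ is the
module of coinvariants. If $A$ is a field and the antipode is bijective, then
every comodule is locally finite and every finite dimensional comodule is
dualizable, so (P) holds.

\begin{definition}
\label{definition-hopf}
We call $H$ \emph{reductive} if its antipode is bijective and $\Comod_H$ is
reductive.
\end{definition}

\begin{lemma}
\label{lemma-examples}
The following Hopf algebras are reductive:
\begin{enumerate}
\item a Hopf algebra which is finite projective over $A$,
\item a Hopf algebra over a field with a nonzero integral, that is, a
co-Frobenius Hopf algebra,
\item the coordinate algebra of the quantum general linear group of
\cite{Don1}, over any field and for any parameter $q \neq 0$, and
\item a Hopf algebra over a field whose category of finite dimensional comodules
is linearly monoidally equivalent to that of a reductive Hopf algebra.
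\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the antipode is bijective by \cite{Par}. Comodules are modules over
the dual Hopf algebra, and its regular module $\cL$ is faithful, dualizable and
projective. In case (2) the antipode is bijective by \cite{Rad}, and there is a
nonzero finite dimensional projective comodule $\cL$ by \cite{Lin}. In both cases
$\cG \otimes \cL \to \cL$ splits.

\medskip\noindent
In case (3) the proof of Lemma \ref{lemma-steinberg} applies, with $r = 1$. The
tensor identity, Kempf vanishing and the vanishing of
$\Ext^1(\Delta(\lambda), \nabla(\nu))$ are proved in \cite{Don1}. One also needs
$\nabla((N - 1)\delta)$ to be simple for arbitrarily large integers $N$. If $q$
is not a root of unity, this holds for all $N$. If $q$ has order $\ell$, the
tensor product theorem \cite[Section 3.2]{Don2} gives it for $N = \ell p^e$ in
characteristic $p$, and for all multiples $N$ of $\ell$ in characteristic zero.

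\medskip\noindent
For (4), note that over a field neither (R) nor the existence of duals refers to
the functor $F$.
\end{proof}

\begin{corollary}
\label{corollary-hopf}
Let $H$ be a reductive Hopf algebra over a field $k$, and let $S$ be a finitely
generated $H$-comodule algebra. Assume that
\begin{enumerate}
\item $k$ has positive characteristic and $S$ is commutative, or
\item $S$ is a quotient of a prime comodule algebra which is finite over a
normal, finitely generated centre.
\end{enumerate}
Then $S^{\mathrm{co}H}$ is a finitely generated Noetherian $k$-algebra. For every
finite $S$-module $M$ with a compatible coaction, $M^{\mathrm{co}H}$ is finite
over $S^{\mathrm{co}H}$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{corollary-finite-type} in case (1) and
Theorem \ref{theorem-noncommutative} in case (2).
\end{proof}

\begin{remark}
\label{remark-quantum}
Let $G$ be semisimple and simply connected, and let $q$ be a complex root of
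unity of odd order, prime to $3$ if $G$ has a factor of type $G_2$. The Hopf
algebra $\cO_q(G)$ has a nonzero integral, because its Steinberg module is
injective \cite{APW}. So case (2) of the corollary applies to every coaction of
$\cO_q(G)$ on a prime maximal order finite over a finitely generated centre, for
instance on a quantum affine space at roots of unity. The coaction need not
preserve the centre or any grading.
\end{remark}

\noindent
Finally we determine which finite Hopf algebras over a ring are adequate. Over a
field this amounts to Skryabin's positive result in characteristic $p$, and to
the statement that Zhu's phenomenon occurs for every nonsemisimple finite
dimensional Hopf algebra in characteristic zero.

\begin{corollary}
\label{corollary-finite}
Let $H$ be a Hopf algebra, finite projective over a Noetherian ring $A$, with
counit $\epsilon$. The category of $H$-modules is adequate if and only if there
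are a left integral $\Lambda \in H$ and an integer $n > 0$ with
$\epsilon(\Lambda) = n \cdot 1$.
\end{corollary}

\begin{proof}
The category is reductive by Lemma \ref{lemma-examples} applied to the dual of
$H$. By Theorem \ref{theorem-main} it suffices to show that the stated condition
is equivalent to (T). The invariants of the regular module are the left
integrals, so the condition is (T) for the surjection $\epsilon : H \to A$.
Conversely, let $\pi : M \to A$ be a surjection of $H$-modules and choose $v$ with
$\pi(v) = 1$. Then $\Lambda v$ is invariant and $\pi(\Lambda v) = n$.
\end{proof}

\end{document}
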